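\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\St}{\widetilde S}

\begin{document}
\title{The Exact Age of Prioritized Status Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several streams of status updates share a server under preemptive priorities. For two Poisson streams with exponential service times, Najm, Nasser and Telatar bounded the average age of a low priority First-Come-First-Served (FCFS) stream from below by the age in a fictitious uninterrupted queue. We show that the true age is distributed as the age in that queue plus an independent random variable: the residual time for which higher priority traffic holds the server. This identity needs no assumption on the generation times or the service times of the low priority stream. For Poisson streams it gives the whole age distribution. We also find the distribution under two preemptive schemes, and a recursion that covers any number of streams, general service times and any mixture of the three schemes. We then rank the schemes. FCFS beats M/G/1/1 preemption exactly when the generation rate is below a positive threshold. It beats preemption with a buffer at some rate if and only if the service time has coefficient of variation less than one. Finally, for every service time distribution, we determine the least average age over all causal policies within a factor of four.
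\end{abstract}

\section{Introduction}

A monitor that follows a source through a queue is interested in how old its information is. Let $u(t)$ be the largest generation time among the packets delivered by time $t$. The age of information \cite{KYG} is $\Delta(t)=t-u(t)$, and the average age is
\begin{equation}\label{eq:avg}
\Delta=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\Delta(t)\,\mathrm{d}t .
\end{equation}
The average peak age is the mean of the values that $\Delta(t)$ reaches just before deliveries.

Najm, Nasser and Telatar \cite{NNT} studied two Poisson streams, one of which preempts the other, and analyzed two schemes for the low priority stream. For FCFS with exponential service times, they obtained the stability condition, the average peak age and a lower bound on the average age. For M/G/1/1 with preemption, they obtained the average age under general service times. Their simulations showed that FCFS is sometimes the better scheme.

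Maatouk et al. \cite{relay} later proposed a closed form for the exponential FCFS case. One step of its derivation is not exact, as we explain in Remark~\ref{rem:relay}. Kaul and Yates \cite{KY} and Maatouk et al. \cite{buffer} computed average ages for many priority streams with small buffers and exponential service times. Dogan and Akar \cite{DA} computed age distributions numerically in bufferless systems with phase-type service times. Xu and Gautam \cite{XG} found peak ages under non-preemptive priorities. For a discrete-time FCFS queue with vacations, Tripathi et al. \cite{TTM} showed that the peak age splits into two terms, and gave bounds on the average age. Without priorities, Inoue et al. \cite{IMTT} derived the age distributions of the standard queues and compared their means.

As for optimal policies, serving the latest packet preemptively is optimal for exponential service times \cite{BSS}, and also under priorities when the streams have a common service rate \cite{lex}. For general service times, Li et al. \cite{LIU} characterize the best preemption rule of a single bufferless stream through optimality equations, which they solve numerically.

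In this paper, all service times are general and the number of streams is arbitrary. The results fall into three parts.
\begin{itemize}
\item The first part concerns FCFS and contains our main result, Theorem~\ref{thm:main}. It replaces the lower bound of \cite{NNT} by an identity in distribution, valid for arbitrary generation and service times of the low priority stream. In the exponential model of \cite{NNT}, it shows that the bound misses the average age by exactly $\lambda_2/(\mu_2(\mu_2+\lambda_2))$.
\item The second part gives the age distribution under the preemptive schemes of \cite{NNT} and \cite{buffer}. It also gives a recursion that leads from each priority level to the next, whichever scheme each stream uses.
\item The third part ranks the three schemes at every generation rate. It also exhibits a time-out policy whose average age is at most four times the optimum. We do not determine the exact optimum for general service times.
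\end{itemize}

We rely on several classical ideas. Completion times go back to Gaver \cite{Gaver}. The proof of Theorem~\ref{thm:main} follows the sample-path approach by which Doshi \cite{Doshi} decomposed the stationary waiting time in a queue with vacations; see \cite{Hooke,FD} for waiting times of low priority customers with general arrivals. To reach the age, we need such a decomposition for each packet and conditionally on the whole input. Reading the age from the first packet generated after a given time is an idea used in \cite{CAG}. The choice of time-out in the third part follows the restart rule of Luby et al. \cite{LSZ}; a fixed time-out is also optimal for the peak age when updates are generated at will \cite{CAOG}.

Section~\ref{sec:model} describes the model. Sections~\ref{sec:fcfs}, \ref{sec:pre} and \ref{sec:disc} contain the three parts. The longer proofs are in the Appendix.

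\section{System Model}\label{sec:model}

Independent streams $\mathcal U_1,\dots,\mathcal U_M$ share one server. A stream preempts every stream of smaller index. Each stream handles its own packets by one of three schemes.
\begin{itemize}
\item \emph{Scheme F} is FCFS with an infinite buffer. An interrupted packet later resumes its service.
\item \emph{Scheme P} is the M/G/1/1 scheme with preemption of \cite{NNT}. A new packet replaces the packet of its stream that is in service. A packet is lost if higher priority traffic interrupts it, or holds the server when it arrives.
\item \emph{Scheme L} keeps only the latest packet of the stream. This packet waits while higher priority traffic is served, and then starts or resumes its service.
\end{itemize}

We fix one stream and drop its index. The server is \emph{blocked} when a packet of higher priority is present, and \emph{free} otherwise. We use only the following property of the higher priority traffic.

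\begin{assumption}\label{ass}
Free and blocked periods alternate and are mutually independent. Free periods are exponential with rate $\nu\ge0$. Blocked periods are distributed as a variable $B$ with finite mean. This alternating process is stationary, and independent of the generation and service times of the stream.
\end{assumption}

Theorem~\ref{thm:rec} shows that Assumption~\ref{ass} holds in steady state whenever the higher priority streams are Poisson, have i.i.d. service times and are stable. All transforms below are taken at real $s>0$. Put
\[
b(s)=\E e^{-sB},\qquad \varphi(s)=s+\nu\bigl(1-b(s)\bigr),\qquad \kappa=\varphi'(0)=1+\nu\E B .
\]
The server is free a fraction $1/\kappa$ of the time. Let $Z(t)$ be the time from $t$ until the server is free. Then $Z$ is a stationary strong Markov process: it decreases at unit rate, and from $0$ it jumps at rate $\nu$ by a copy of $B$. We write $R$ for a variable distributed as $Z(t)$ and independent of everything else in the formula where it appears. It is $0$ with probability $1/\kappa$, and has density $\nu\Prob(B>x)/\kappa$ on $x>0$. Hence
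\begin{equation}\label{eq:R}
r(s):=\E e^{-sR}=\frac{\varphi(s)}{\kappa s},\qquad \E R=\frac{\nu\E B^2}{2\kappa}.
\end{equation}

The \emph{completion time} $Y$ of a packet runs from the start of its service to its delivery, including interruptions by higher priority traffic. Let $S>0$ be the service time and $\St(s)=\E e^{-sS}$. When service is resumed, $Y$ is $S$ plus a Poisson$(\nu S)$ number of blocked periods, so
\begin{equation}\label{eq:Y}
y(s):=\E e^{-sY}=\St(\varphi(s)),\qquad \E Y=\kappa\E S,\qquad \E Y^2=\kappa^2\E S^2+\nu\,\E B^2\,\E S .
\end{equation}

The stream starts empty at time $0$, and $u(t)=0$ at all times before its first delivery. We say that the age has the \emph{steady state} $A$ if $\tau^{-1}\int_0^\tau\Prob(\Delta(t)\in\cdot)\,\mathrm{d}t$ converges weakly to the law of $A$. With Poisson arrivals and i.i.d. service times, the stable systems under F, P and L are regenerative, so the limit \eqref{eq:avg} equals $\E A$.

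\begin{lemma}\label{lem:H}
For $t>0$, let $H(t)$ be the time from $t$ to the first delivery of a packet generated at or after $t$. Under any policy, $\Delta(t+x)\le x$ if and only if $H(t)\le x$. Hence, if $H(t)$ converges in law, its limit is the steady state of the age. Moreover,
\begin{equation}\label{eq:area}
\int_0^\tau\Delta(t)\,\mathrm{d}t=\int_0^\tau\min\bigl(H(t),\tau-t\bigr)\,\mathrm{d}t .
\end{equation}
\end{lemma}
\begin{proof}
Both events say that $u(t+x)\ge t$. Both integrals are the area of $\{(t,t'):u(t')<t\le t'\le\tau\}$.
\end{proof}

\section{FCFS for the Low-Priority Stream}\label{sec:fcfs}

\subsection{Preliminaries}

The \emph{input} of the stream consists of generation times $0<t_1\le t_2\le\cdots$, tending to infinity, and service times $S_1,S_2,\dots$. Their joint law is arbitrary. We may also let an interrupted packet restart instead of resuming, with the same service time or with new ones that are then part of the input. We only need that, given the input, the completion time of a packet is a finite stopping time of $Z$ seen from the start of its service, and ends at a free instant.

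The \emph{fictitious queue} is an FCFS queue with the same generation times and a server that is never blocked. Given the input, its service times $Y_1,Y_2,\dots$ are independent, and $Y_n$ is distributed as the completion time of packet $n$. In the exponential model this is the queue that gives the lower bound of \cite{NNT}. We write $D_n$ for the delivery time of packet $n$, and mark quantities of the fictitious queue with a superscript $0$.

\subsection{Analysis of the System}

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass}, the following hold for every input.
\begin{enumerate}
\item For each $n$, conditionally on the input, $D_n\eqd D_n^0+R$. The same decomposition therefore holds for the system time $D_n-t_n$ and the peak age $D_n-t_{n-1}$.
\item For each $t$, $\Delta(t)\eqd R+\Delta^0(t-R)$.
\item If the age in the fictitious queue has a steady state $A^0$, then the true age has the steady state
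\begin{equation}\label{eq:main}
A\eqd A^0+R .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
1) Condition on the input. Take independent processes $Z_0,Z_1,Z_2,\dots$, where $Z_0$ is a stationary copy of $Z$ and the others are copies started from $0$. Let $Y_n$ be the completion time of packet $n$ computed on $Z_n$. Put $C_n=Y_1+\dots+Y_n$ and $C_0=0$.

We build the state of the server by splicing. Follow $Z_0$ until packet $1$ starts service, and then follow $Z_1$ for time $Y_1$. Return to $Z_0$ at the point where it was left, and follow it until packet $2$ starts. Then follow $Z_2$ for time $Y_2$, and so on. Each switch occurs at a stopping time at which the current process is at $0$. By the strong Markov property, the process we switch to is a copy of $Z$ started from $0$ and independent of everything used so far. The spliced process therefore has the law of $Z$.

Let $\xi_n$ be the point on the time axis of $Z_0$ at which packet $n$ starts, with $\xi_0=0$. Then $D_n=\xi_n+C_n$. Let $f(x)=x+Z_0(x)$ be the first free instant of $Z_0$ at or after $x$. Packet $n$ starts at the first free instant at which it has been generated and packet $n-1$ has been delivered, so
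\[
\xi_n=f\bigl(\max(\xi_{n-1},\,t_n-C_{n-1})\bigr).
\]
Since $f$ is nondecreasing and $f\circ f=f$, induction gives $\xi_n=f(M_n)$, where $M_n=\max_{1\le k\le n}(t_k-C_{k-1})$. In the fictitious queue,
\[
D_n^0=\max_{1\le k\le n}(t_k+Y_k+\dots+Y_n)=M_n+C_n .
\]
Consequently $D_n=D_n^0+Z_0(M_n)$. The pair $(D_n^0,M_n)$ is a function of $Y_1,\dots,Y_n$, so it is independent of the stationary process $Z_0$. Thus $Z_0(M_n)$ has the law of $R$ and is independent of $D_n^0$.

2) For $a>0$, let $n(a)$ be the first index with $t_n\ge a$. It depends only on the input. Packets are delivered in order, so $u(t)\ge a$ if and only if $D_{n(a)}\le t$, and likewise in the fictitious queue. By 1),
\[
\Prob\bigl(u(t)\ge a\bigr)=\Prob\bigl(D^0_{n(a)}\le t-R\bigr)=\Prob\bigl(u^0(t-R)\ge a\bigr).
\]
Hence $u(t)\eqd u^0(t-R)$, which is the claim.

3) For bounded continuous $g$, part 2) gives
\[
\frac1\tau\int_0^\tau\E g(\Delta(t))\,\mathrm{d}t=\int\Prob(R\in\mathrm{d}x)\,\frac1\tau\int_{-x}^{\tau-x}\E g\bigl(x+\Delta^0(t)\bigr)\,\mathrm{d}t .
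\]
By dominated convergence this tends to $\E g(R+A^0)$.
\end{proof}

Thus a formula for the age in an ordinary FCFS queue with general service times carries over to the low priority stream, whether sampling is Poisson, periodic or correlated. If several sources share the FCFS buffer, the theorem holds for each of them: in the proof, restrict $n(a)$ to the packets of that source.

The free periods must be memoryless. For a single packet with service time $w$ and resumed service, the theorem gives the mean system time $\E R+\kappa w$. Even this consequence fails otherwise.

\begin{proposition}
In Assumption~\ref{ass}, let the free periods have any distribution with mean $1/\nu\in(0,\infty)$, and let $0<\E B^2<\infty$. If a single packet with resumed service has mean system time $\E R+\kappa w$ for every service time $w>0$, then the free periods are exponential.
\end{proposition}
\begin{proof}
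Let $m(w)$ be the renewal function of the free periods, counting renewals before $w$. A packet that finds the server free sees a stationary renewal process, so it is interrupted $\nu w$ times on average. Any other packet is interrupted $m(w)$ times on average. The mean system time is therefore
\[
\E R+\kappa w+(1-1/\kappa)\bigl(m(w)-\nu w\bigr)\E B .
\]
This forces $m(w)=\nu w$ for all $w$, and the renewal function determines the distribution.
\end{proof}

\subsection{Average Age and Average Peak Age of a Poisson Stream}

From now on, the stream is Poisson with rate $\lambda$, its service times are i.i.d., and $\rho=\lambda\E Y$.

\begin{corollary}\label{cor:F}
Under scheme F the age has a steady state $A_F$ if and only if $\rho<1$. In that case
\begin{align}
\E e^{-sA_F}&=\frac{(1-\rho)\,\varphi(s)\,y(s)}{\kappa}\left(\frac1{s-\lambda+\lambda y(s)}-\frac1{s+\lambda y(s+\lambda)}\right),\label{eq:LF}\\
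\Delta_F&=\E R+\E Y+\frac{\lambda\E Y^2}{2(1-\rho)}+\frac{1-\rho}{\lambda y(\lambda)} .\label{eq:DF}
\end{align}
The average peak age is given by \eqref{eq:DF} with the last term replaced by $1/\lambda$.
\end{corollary}
\begin{proof}
The fictitious queue is M/G/1. Its age distribution is known \cite{IMTT}, and we include the short computation. We have $H^0(t)=\max(X,V(t))+Y$, where $V(t)$ is the workload, $X$ is exponential with rate $\lambda$, and the three variables are independent. If $\rho\ge1$, then $V(t)\to\infty$ in probability, and so does the true age by Lemma~\ref{lem:H} and Theorem~\ref{thm:main}. If $\rho<1$, then $V(t)$ converges in law to a variable $V$ with the Pollaczek--Khinchine transform and mean
\[
v(s)=\frac{(1-\rho)s}{s-\lambda+\lambda y(s)},\qquad \E V=\frac{\lambda\E Y^2}{2(1-\rho)} .
\]
Conditioning on $V$ gives
\[
\E e^{-s\max(X,V)}=v(s)-\frac{s}{s+\lambda}\,v(s+\lambda),\qquad \E\max(X,V)=\E V+\frac{v(\lambda)}\lambda .
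\]
Now apply Lemma~\ref{lem:H}, \eqref{eq:main} and \eqref{eq:R}. The mean peak age of the fictitious queue is $1/\lambda+\E V+\E Y$, and part 1) of Theorem~\ref{thm:main} adds $\E R$.
\end{proof}

We call the FCFS model of \cite{NNT} the \emph{exponential model}. It has two streams with generation rates $\lambda_i$ and exponential service rates $\mu_i$. For $\mathcal U_1$ we have $\nu=\lambda_2$, and $B$ is exponential with rate $\mu_2$. Let $\Delta_{LB}$ be the average age of the fictitious queue.\footnote{This is how the lower bound is defined in \cite{NNT}. The closed form printed for it in the arXiv version is not dimensionally homogeneous, and we do not use it.}

\begin{corollary}\label{cor:exp}
In the exponential model, if $\rho=\lambda_1(\mu_2+\lambda_2)/(\mu_1\mu_2)<1$, then
\begin{align}
\Delta_F&=\Delta_{LB}+\frac{\lambda_2}{\mu_2(\mu_2+\lambda_2)}\nonumber\\
&=(1-\rho)\left(\frac1{\lambda_1}+\frac{\lambda_1+\lambda_2+\mu_2}{\mu_1(\lambda_1+\mu_2)}\right)+\frac1{1-\rho}\left(\frac{\mu_2+\lambda_2}{\mu_1\mu_2}+\frac{\lambda_2}{\mu_2(\mu_2+\lambda_2)}\right).\label{eq:exp}
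\end{align}
\end{corollary}
\begin{proof}
Substitute $\varphi(s)=s(s+\lambda_2+\mu_2)/(s+\mu_2)$ and $y(s)=\mu_1/(\mu_1+\varphi(s))$ in \eqref{eq:R}, \eqref{eq:Y} and \eqref{eq:DF}.
\end{proof}

\begin{remark}\label{rem:relay}
Formula \eqref{eq:exp} differs from \cite[Proposition~3]{relay} (we refer to the arXiv version). Let $\Upsilon$ be the event that a packet finds its buffer empty and the server blocked, and let $X$ be its interarrival time. Equation (36) of \cite{relay} uses $\lambda_1\E[X\one_\Upsilon]=\Prob(\Upsilon)$, but $X$ and $\Upsilon$ are dependent.

Take $(\lambda_1,\mu_1,\lambda_2,\mu_2)=(2,10,5,5)$. The system time $T$ of the preceding packet has transform $3(s+10)/(s^2+18s+30)$, and $\Prob(\Upsilon\mid X,T)=\frac12\bigl(1-e^{-10(X-T)^+}\bigr)$. This gives $\Prob(\Upsilon)\approx0.214$ and $\lambda_1\E[X\one_\Upsilon]\approx0.349$. The difference, divided by $\mu_2$, is the gap between the value $0.876$ of \cite{relay} and the value $158/175\approx0.903$ of \eqref{eq:exp}.
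\end{remark}

\section{Preemption for the Low-Priority Stream}\label{sec:pre}

\subsection{Ages under Schemes P and L}

Put $P(s)=\St(s+\lambda+\nu)$ and $\delta(s)=\varphi(s+\lambda)-\varphi(s)$. In the rest of the paper, $y$ is given by \eqref{eq:Y}.

\begin{thm}\label{thm:pre}
Under Assumption~\ref{ass}, for every $\lambda>0$, the steady-state ages under schemes P and L satisfy
\begin{align}
\E e^{-sA_P}&=r(s)\,\frac{\lambda P(s)}{\varphi(s)+\lambda P(s)},&
\Delta_P&=\E R+\frac{\kappa}{\lambda P(0)},\label{eq:P}\\
\E e^{-sA_L}&=r(s)\,\frac{\lambda}{s+\lambda}\,\frac{\varphi(s+\lambda)\,y(s+\lambda)}{\varphi(s)+\delta(s)\,y(s+\lambda)},&
\Delta_L&=\E R+\frac1\lambda+\frac{\kappa\,(1-y(\lambda))}{\varphi(\lambda)\,y(\lambda)}.\label{eq:L}
\end{align}
\end{thm}
\begin{proof}
See Appendix~\ref{app:pre}.
\end{proof}

\subsection{Any Number of Streams}

The formulas above depend on the higher priority traffic only through $(\nu,\varphi)$. The top stream sees $\nu=0$ and $\varphi(s)=s$. The next theorem gives the pair seen by every other stream, and hence all $M$ age distributions.

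\begin{thm}\label{thm:rec}
Suppose that a Poisson stream satisfies Assumption~\ref{ass} with the pair $(\nu,\varphi)$, and that $\rho<1$ if it uses scheme F. In steady state, the stream just below it satisfies Assumption~\ref{ass} with the pair $(\nu+\lambda,\varphi^+)$, where
\[
\varphi^+(s)=\begin{cases}
\varphi(\eta(s))&\text{under scheme F},\\[1ex]
\dfrac{\varphi(s)\,(s+\lambda+\nu)}{s+\nu+\lambda P(s)}&\text{under scheme P},\\[2.5ex]
\dfrac{\varphi(s)\,\varphi(s+\lambda)}{\varphi(s)+\delta(s)\,y(s+\lambda)}&\text{under scheme L}.
\end{cases}
\]
Here $\eta(s)$ is the unique positive solution of $\eta=s+\lambda(1-y(\eta))$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:rec}.
\end{proof}

For example, take two streams, where $\mathcal U_2$ uses scheme P and has a general service time $S^{(2)}$. With $L=\E e^{-\lambda_2S^{(2)}}$, stream $\mathcal U_1$ sees
\[
\varphi(s)=\frac{s(s+\lambda_2)}{s+\lambda_2\E e^{-(s+\lambda_2)S^{(2)}}},\qquad \kappa=\frac1L,\qquad
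\E R=\frac{1-L-\lambda_2\E\bigl[S^{(2)}e^{-\lambda_2S^{(2)}}\bigr]}{\lambda_2L}.
\]
The mean in \eqref{eq:P} is then the average age in \cite[Theorem~4]{NNT}, and \eqref{eq:DF} is its counterpart for FCFS.

\section{Discussion on the Age of the Low-Priority Stream}\label{sec:disc}

\subsection{Comparing the Three Schemes}

We fix the higher priority traffic and the law of $S$, and let $\lambda$ vary. Scheme F is stable for $\lambda<\lambda_{\max}=1/(\kappa\E S)$.

\begin{thm}\label{thm:cmp}
Suppose that $\nu>0$ and that $\E S^2$ and $\E B^2$ are finite. Then $\Delta_P-\Delta_L\ge(\kappa-1)/\lambda>0$ for all $\lambda$. There are thresholds $0\le\lambda_L<\lambda_P<\lambda_{\max}$ such that, for $0<\lambda<\lambda_{\max}$,
\[
\operatorname{sign}(\Delta_F-\Delta_P)=\operatorname{sign}(\lambda-\lambda_P),\qquad
\operatorname{sign}(\Delta_F-\Delta_L)=\operatorname{sign}(\lambda-\lambda_L).
\]
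Moreover, $\lambda_L>0$ if and only if $\E S^2<2(\E S)^2$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:cmp}.
\end{proof}

From best to worst, the order is thus F, L, P below $\lambda_L$; it is L, F, P between the thresholds; and it is L, P, F above $\lambda_P$. The advantage of FCFS over scheme P observed in \cite{NNT} occurs at low rates for all such service times and all such higher priority traffic. Whether FCFS can also beat scheme L does not depend on that traffic at all.

\begin{corollary}
In the exponential model with $\rho<1$, we have $\Delta_F<\Delta_P$ if and only if
\begin{equation}\label{eq:region}
\frac{\rho^3}{1-\rho}+\frac{\lambda_1^2\lambda_2}{\mu_1\mu_2}\left(\frac1{\mu_2(1-\rho)}-\frac{1-\rho}{\lambda_1+\mu_2}\right)<\frac{\lambda_2(\mu_1+\mu_2+\lambda_2)}{\mu_1\mu_2}.
\end{equation}
For fixed $\lambda_1,\mu_1,\mu_2$, these values of $\lambda_2$ form an open interval, possibly empty.
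\end{corollary}
\begin{proof}
By \eqref{eq:exp} and \eqref{eq:P}, the left side minus the right side is $\lambda_1(\Delta_F-\Delta_P)$. Multiplied by $1-\rho$, it is a cubic in $\lambda_2$ with positive leading coefficient, and it is positive at $\lambda_2=0$ and at $\rho=1$. It has a negative root, hence at most two positive roots.
\end{proof}

For $(\lambda_1,\mu_1,\mu_2)=(4,10,5)$, the interval is approximately $(0.96,2.27)$. The simulations of \cite{NNT} found the two schemes very close for $1\le\lambda_2\le2.5$, and scheme P better outside this range.

\subsection{Relative to the Optimal Policy}

A \emph{causal policy} chooses at each free instant which packet of the stream to serve, if any, from the past of the arrivals, the deliveries and $Z$. It may randomize, store and drop any number of packets, and switch among them with resumption. It learns a service time only by completing the packet. Let $\Delta_{\rm opt}$ be the infimum of $\limsup_{\tau\to\infty}\tau^{-1}\int_0^\tau\E\Delta(t)\,\mathrm{d}t$ over these policies.

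None of the three schemes is always within a constant factor of $\Delta_{\rm opt}$. For constant $S$ and $\lambda\to\infty$, scheme F is unstable, while $\Delta_P$ and $\Delta_L$ tend to infinity. Define instead
\begin{equation}\label{eq:C}
C=\min_{0<c\le\infty}\frac{1/\lambda+\kappa\,\E\min(S,c)}{\Prob(S\le c)} .
\end{equation}
The ratio is lower semicontinuous on $[0,\infty]$ and infinite at $0$, so the minimum is finite and attained at some $c^*$. Whenever the server is free and no attempt is under way, the \emph{time-out policy} starts the latest untried packet. It serves this packet, resuming after interruptions, until the packet is delivered or has received $c^*$ units of service. In the second case it drops the packet.

\begin{thm}\label{thm:opt}
Under Assumption~\ref{ass} with $\E R<\infty$, for every $\lambda$ and every service time distribution,
\[
\tfrac12(\E R+C)\le\Delta_{\rm opt}\le\E R+2C .
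\]
The time-out policy satisfies the upper bound, so its average age is at most $4\Delta_{\rm opt}$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:opt}.
\end{proof}

\section{Conclusion}

The age of a low priority FCFS stream is distributed as the age in an uninterrupted queue plus an independent residual blocking time, whatever the input of the stream. Together with the formulas for the two preemptive schemes, this gives every age distribution in a system of Poisson streams with preemptive priorities, and a complete ranking of the three schemes by average age. The exact optimal policy for general service times remains open, and we do not know whether the factor four is the best possible for the time-out policy.

\begin{thebibliography}{99}
\bibitem{KYG} S. Kaul, R. D. Yates, and M. Gruteser, ``Real-time status: How often should one update?'' in \emph{Proc. IEEE INFOCOM}, 2012.
\bibitem{NNT} E. Najm, R. Nasser, and E. Telatar, ``Content based status updates,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, no. 6, 2020; arXiv:1801.04067.
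\bibitem{relay} A. Maatouk, M. Assaad, and A. Ephremides, ``The age of updates in a simple relay network,'' arXiv:1805.11720.
\bibitem{KY} S. K. Kaul and R. D. Yates, ``Age of information: Updates with priority,'' in \emph{Proc. IEEE ISIT}, 2018.
\bibitem{buffer} A. Maatouk, M. Assaad, and A. Ephremides, ``Age of information with prioritized streams: When to buffer preempted packets?'' arXiv:1901.05871.
\bibitem{DA} O. Dogan and N. Akar, ``The multi-source preemptive M/PH/1/1 queue with packet errors: Exact distribution of the age of information and its peak,'' arXiv:2007.11656.
\bibitem{XG} J. Xu and N. Gautam, ``Peak age of information in priority queueing systems,'' arXiv:1906.12278.
\bibitem{TTM} V. Tripathi, R. Talak, and E. Modiano, ``Age of information for discrete time queues,'' arXiv:1901.10463.
\bibitem{IMTT} Y. Inoue, H. Masuyama, T. Takine, and T. Tanaka, ``A general formula for the stationary distribution of the age of information and its application to single-server queues,'' arXiv:1804.06139.
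\bibitem{BSS} A. M. Bedewy, Y. Sun, and N. B. Shroff, ``Minimizing the age of information through queues,'' arXiv:1709.04956.
\bibitem{lex} A. Maatouk, Y. Sun, A. Ephremides, and M. Assaad, ``Status updates with priorities: Lexicographic optimality,'' arXiv:2002.01916.
\bibitem{LIU} A. Li, Y. \.{I}nce, and E. Uysal, ``Optimal preemption: Guaranteeing information freshness in mean age and beyond,'' arXiv:2611.26378.
\bibitem{Gaver} D. P. Gaver, ``A waiting line with interrupted service, including priorities,'' \emph{J. Roy. Statist. Soc. B}, vol. 24, 1962.
\bibitem{Doshi} B. T. Doshi, ``A note on stochastic decomposition in a GI/G/1 queue with vacations or set-up times,'' \emph{J. Appl. Probab.}, vol. 22, 1985.
\bibitem{Hooke} J. A. Hooke, ``A priority queue with low-priority arrivals general,'' \emph{Oper. Res.}, vol. 20, no. 2, 1972.
\bibitem{FD} D. Fiems and S. De Vuyst, ``From exhaustive vacation queues to preemptive priority queues with general interarrival times,'' \emph{Int. J. Appl. Math. Comput. Sci.}, vol. 28, no. 4, 2018.
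\bibitem{CAG} J. P. Champati, H. Al-Zubaidy, and J. Gross, ``Statistical guarantee optimization for age of information for the D/G/1 queue,'' in \emph{Proc. IEEE INFOCOM Workshops}, 2018.
\bibitem{LSZ} M. Luby, A. Sinclair, and D. Zuckerman, ``Optimal speedup of Las Vegas algorithms,'' \emph{Inf. Process. Lett.}, vol. 47, 1993.
\bibitem{CAOG} J. P. Champati, R. R. Avula, T. J. Oechtering, and J. Gross, ``On the minimum achievable age of information for general service-time distributions,'' arXiv:2001.06831.
\end{thebibliography}

\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:pre}}\label{app:pre}

Under both schemes, packets generated after $t$ are unaffected by earlier ones. So the law of $H(t)$ does not depend on $t$, and by Lemma~\ref{lem:H} it is the law we seek. We omit the argument $s$ from $b,P,\varphi,\delta$.

\emph{Scheme P.} Packets generated while the server is blocked are lost. Hence $\E e^{-sH(t)}=r(s)h_0$, where $h_0$ is the transform of the time to a delivery, starting with a free server and no packet. Let $h_1$ be the same transform starting with a packet that has just entered service. Put $z=s+\lambda+\nu$. Conditioning on the first event (an arrival, a blocking or a delivery), we get
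\[
h_0=\frac{\lambda h_1+\nu bh_0}{z},\qquad h_1=P+\frac{1-P}{z}\,(\lambda h_1+\nu bh_0)=P+(1-P)h_0 .
\]
Substituting the second equation in the first gives $h_0=\lambda P/(\varphi+\lambda P)$.

\emph{Scheme L.} Put $\psi=\varphi(s+\lambda)$. Start at a free instant. Let $\Theta$ be the time until a newly generated packet takes the server, and $W$ the amount of free time within $\Theta$. The time needed to collect $w$ units of free time has transform $e^{-w\varphi}$. Restricted to the event that no packet is generated meanwhile, it has transform $e^{-w\psi}$. In the next $\mathrm{d}w$ units of free time, a packet may arrive, or a blocked period containing an arrival may begin. These contribute $\lambda\,\mathrm{d}w$ and $\nu(b(s)-b(s+\lambda))\,\mathrm{d}w$, whose sum is $\delta\,\mathrm{d}w$. Hence
\[
\E\bigl[e^{-s\Theta};\,W\in\mathrm{d}w\bigr]=\delta e^{-w\psi}\,\mathrm{d}w,\qquad \E e^{-s\Theta}=\delta/\psi .
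\]
Let $h$ be the transform of the time to a delivery, starting when a packet takes the server. Either no packet arrives during its completion time, or $W<S$ and we start afresh after $\Theta$. Since $\E e^{-\psi S}=y(s+\lambda)$,
\begin{equation}\label{eq:h}
h=y(s+\lambda)+\frac\delta\psi\bigl(1-y(s+\lambda)\bigr)h,\qquad\text{so}\qquad h=\frac{\psi\,y(s+\lambda)}{\varphi+\delta\,y(s+\lambda)} .
\end{equation}
Starting from time $t$, we first wait $Z(t)$. If no packet is generated meanwhile, we wait a further time $\Theta$. By \eqref{eq:R}, the total wait has transform
\[
r(s)-r(s+\lambda)+r(s+\lambda)\frac\delta\psi=r(s)-\frac{\varphi(s)}{\kappa(s+\lambda)}=r(s)\frac{\lambda}{s+\lambda}.
\]
Multiplying by $h$ gives the transform in \eqref{eq:L}. The two means follow by letting $s\downarrow0$ in $(1-h_0)/s$ and $(1-h)/s$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:rec}}\label{app:rec}

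The next stream finds the server free when $Z=0$ and the present stream holds no packet. This state lasts an exponential time with rate $\lambda+\nu$, independent of the event that ends it, and the system regenerates on each return to it. Let $c_1$ and $c_2$ be the transforms of the return time when the state is ended by a packet of the present stream and by a higher priority packet, respectively. Then
\[
\varphi^+=s+\lambda(1-c_1)+\nu(1-c_2).
\]

Under scheme F, the return time is an M/G/1 busy period with service time $Y$, started by $Y$ in the first case and by $B$ in the second. The busy period equations give $c_1=y(\eta)$ and $c_2=b(\eta)$, where $\eta=s+\lambda(1-c_1)$. The function $\eta-\lambda(1-y(\eta))$ vanishes at $0$ and has derivative at least $1-\rho$, so $\eta$ is unique. Thus $\varphi^+=\eta+\nu(1-b(\eta))=\varphi(\eta)$.

Under scheme P, we have $c_2=b$. With $z=s+\lambda+\nu$, conditioning on the first event gives
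\[
c_1=P+\frac{1-P}{z}(\lambda c_1+\nu b)=1-\frac{1-P}{z}\,\varphi^+ .
\]
Hence $\varphi^+=\varphi+\lambda(1-P)\varphi^+/z$, which gives the stated formula.

Under scheme L, we have $c_1=h$ and $c_2=b(s+\lambda)+(b(s)-b(s+\lambda))h$, with $h$ as in \eqref{eq:h}. Hence $\varphi^+=\psi-\delta h$, which again gives the stated formula.

As $s\downarrow0$, the ratio $\varphi^+(s)/s$ tends to $\kappa/(1-\rho)$, to $\kappa(\lambda+\nu)/(\nu+\lambda P(0))$ and to $\kappa/y(\lambda)$, respectively. So the new blocked periods have finite mean.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:cmp}}\label{app:cmp}

Write $m=\E Y=\kappa\E S$ and $\varphi=\varphi(\lambda)$. Note that $\lambda\le\varphi\le\lambda+\nu$ and $1\le\varphi'\le\kappa$. Define
\[
U(z)=\frac1{\St(z)},\qquad q(z)=\frac{U'(z)}{U(z)},\qquad k(z)=\frac{U(z)-1}{z},\qquad \alpha=U(\varphi),\qquad\beta=\kappa U(\lambda+\nu).
\]
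The function $q(z)=\E[Se^{-zS}]/\E e^{-zS}$ is positive. It is nonincreasing, because its derivative is minus a variance, and $q(0)=\E S$. In particular $\beta\ge\kappa\alpha>\alpha$. By \eqref{eq:P} and \eqref{eq:L},
\[
\lambda(\Delta_P-\Delta_L)=\beta-1-\kappa(\alpha-1)\lambda/\varphi\ge\kappa\alpha-1-\kappa(\alpha-1)=\kappa-1 .
\]

Subtracting \eqref{eq:P} and \eqref{eq:L} from \eqref{eq:DF}, we get, for $J\in\{P,L\}$,
\begin{equation}\label{eq:diff}
\Delta_F-\Delta_J=\frac{\lambda}{1-\rho}\left(\frac{\E Y^2}2-G_J(\lambda)\right),
\end{equation}
where
\[
G_P=\frac{(1-\rho)(\beta-\alpha)}{\lambda^2}+(1-\rho)k(\varphi)\,\frac{m\varphi}{\lambda},\qquad
G_L=(1-\rho)k(\varphi)\left(\frac{m\varphi}\lambda+\frac{\kappa\lambda-\varphi}{\lambda^2}\right).
\]
Both functions are strictly decreasing on $(0,\lambda_{\max})$, because each of their positive factors is monotone:
\begin{itemize}
\item We have $k(z)=U(z)\cdot(1-\St(z))/z$, and the second factor is nonincreasing. So $k'/k\le\E S$. The logarithmic derivative of $(1-\rho)k(\varphi)$ in $\lambda$ is therefore at most $-m/(1-\rho)+\kappa\E S<0$.
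\item We have $\beta'=q(\lambda+\nu)\beta\le q(\varphi)\beta$ and $\alpha'=q(\varphi)\varphi'\alpha\ge q(\varphi)\alpha$. So $(\beta-\alpha)'\le(\beta-\alpha)\E S$, and $(1-\rho)(\beta-\alpha)$ also has a negative logarithmic derivative.
\item The functions $\varphi/\lambda=1+\nu\E\int_0^Be^{-\lambda x}\mathrm{d}x$ and $(\kappa\lambda-\varphi)/\lambda^2=\nu\E\int_0^B(B-x)e^{-\lambda x}\mathrm{d}x$ are nonincreasing.
\end{itemize}

As $\lambda\uparrow\lambda_{\max}$, both $G_P$ and $G_L$ tend to $0$. As $\lambda\downarrow0$, we have $G_P\to\infty$, since $\beta-\alpha\to\kappa U(\nu)-1>0$. So \eqref{eq:diff} with $J=P$ changes sign exactly once, at some $\lambda_P\in(0,\lambda_{\max})$. Next, $G_L(0+)=(m\kappa+\nu\E B^2/2)\,\E S$, and \eqref{eq:Y} gives
\[
\frac{\E Y^2}2-G_L(0+)=\frac{\kappa^2}2\bigl(\E S^2-2(\E S)^2\bigr).
\]
If this is negative, then \eqref{eq:diff} with $J=L$ changes sign exactly once, at some $\lambda_L>0$. Otherwise it is positive throughout, and we set $\lambda_L=0$. At $\lambda_P$ we have $\Delta_F=\Delta_P>\Delta_L$, so $\lambda_L<\lambda_P$.\hfill$\square$

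\subsection{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

By \eqref{eq:C}, for every $a\ge0$,
\begin{equation}\label{eq:key}
C\,\Prob(S\le a)\le1/\lambda+\kappa\,\E\min(S,a),
\end{equation}
with equality at $a=c^*$.

\emph{Lower bound.} Fix a causal policy, $t>0$ and $K>0$. Put $H=H(t)$, $H_K=\min(H,K)$ and $\ell=\E H_K$. Consider the $i$th packet generated after $t$, and call its service time $S_i$. Run the system with $S_i$ replaced by $\infty$ and everything else unchanged. In this modified run, let $E_i$ be the event that the packet is generated by time $t+H_K$, and let $a_i$ be the service it receives by then. The pair $(E_i,a_i)$ is independent of $S_i$, and $a_i=0$ outside $E_i$.

The two runs agree until the packet is completed. So in the true run, by time $t+H_K$, the packet has been generated exactly on $E_i$, has received service $\min(S_i,a_i)$, and has been delivered exactly when $S_i\le a_i$. Applying \eqref{eq:key} conditionally on $(E_i,a_i)$,
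\[
C\,\Prob(S_i\le a_i)\le\Prob(E_i)/\lambda+\kappa\,\E\min(S_i,a_i).
\]
We sum over $i$. Since $H_K$ is a bounded stopping time, $\sum_i\Prob(E_i)=\lambda\ell$. With $F$ the amount of free time in $[t,t+H_K]$, we obtain
\begin{equation}\label{eq:sum}
C\,\Prob(H\le K)\le\ell+\kappa\E F .
\end{equation}

The process $Z$ has jumps of mean $\E B$ at rate $\nu$ during free time, and decreases at unit rate during blocked time. Optional stopping gives
\[
\E Z(t+H_K)-\E R=\nu\,\E B\,\E F-(\ell-\E F)=\kappa\E F-\ell .
\]
At a delivery $Z=0$ almost surely, so $Z(t+H_K)=Z(t+K)\one_{\{H>K\}}$. Also $\Prob(H>K)\le\ell/K$. Hence $\E Z(t+H_K)\le\ell/\sqrt K+\E[R;R>\sqrt K]$. Substituting in \eqref{eq:sum},
\[
\ell\ge\frac{C+\E[R;\,R\le\sqrt K]}{2+C/K+1/\sqrt K}.
\]
This bound does not depend on $t$ or on the policy. By \eqref{eq:area}, $\int_0^\tau\E\Delta(t)\,\mathrm{d}t\ge\int_0^{\tau-K}\E\min(H(t),K)\,\mathrm{d}t$. Divide by $\tau$, and let $\tau\to\infty$ and then $K\to\infty$.

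\emph{Upper bound.} Use the time-out policy, fix $t$, and put $p=\Prob(S\le c^*)$. The service time of a packet plays no role before the packet is started. So we may give the packets generated after $t$, in the order in which they are started, the service times $S_1',S_2',\dots$ of an i.i.d. sequence independent of everything else. Let $N$ be the first index with $S'_N\le c^*$, and let $t'$ be the generation time of the $N$th packet after $t$. Then $\E(t'-t)=1/(\lambda p)$, and $t'$ is independent of $Z$.

If an attempt on a packet generated before $t$ is under way at $t'$, let $W_0$ be the service still needed to end that attempt. Otherwise let $W_0=0$. By time $t'$, at least $N$ packets have been generated after $t$, and they are started before any older one. So one of them is delivered at the latest when, after $t'$, the server has been free for the time
\[
W=W_0+\sum_{i=1}^N\min(S_i',c^*).
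\]
The variable $W$ is determined by the service times, the arrivals and $Z$ up to $t'$. Hence this takes mean time $\E R+\kappa\E W$. By Wald's identity,
\[
\E H(t)\le\frac1{\lambda p}+\E R+\kappa\E W_0+\frac{\kappa\,\E\min(S,c^*)}{p}=\E R+C+\kappa\E W_0 .
\]
Condition on $(S_i')$ and on the history up to $t'$. If the older packet has received service $a<c^*$, its service time is distributed as $S$ given $S>a$. By \eqref{eq:key} at $a$ and at $c^*$, the conditional mean of $\kappa W_0$ is
\[
\frac{\kappa\,\E\min(S,c^*)-\kappa\,\E\min(S,a)}{\Prob(S>a)}\le C\,\frac{p-\Prob(S\le a)}{\Prob(S>a)}\le C .
\]
Thus $\E H(t)\le\E R+2C$ for every $t$, and \eqref{eq:area} completes the proof.\hfill$\square$

\end{document}
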